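\documentclass[pre,twocolumn,showpacs,showkeys,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\statement}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}

\begin{document}

\title{\bf Chaos of inherent structures and saddles of extensive order at every temperature in a simple glass former}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of a Lennard-Jones (LJ) binary mixture suggest that a small random damage can change the inherent structure (IS) of an equilibrium configuration even at the mode coupling temperature $T_{MCT}$. We prove that this happens at every $T>0$, with bounds uniform in the number $N$ of particles. If $n_d$ particles are displaced by $\delta$, the IS is unchanged with probability at most $\exp[-e^{-\Gamma/T}(\delta+n_d\delta^2)]$, where $\Gamma$ is a constant. The mean squared distance between the two IS is at least $e^{-\Gamma/T}n_d\delta^2$. For smooth potentials we also prove that, with probability exponentially close to one, displacements of at most $\delta$ per particle can send steepest descent arbitrarily close to a stationary point with at least $\delta e^{-\Gamma/T}N$ non-positive Hessian eigenvalues. In a generic, arbitrarily weak field these eigenvalues are strictly negative. The proofs rest on the exchange symmetry of identical particles and do not assume that distant regions relax independently.
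\end{abstract}

\pacs{61.43.Fs, 64.70.Q-, 05.20.Jj}
\keywords{glasses, energy landscape, inherent structures, rigorous results}

\maketitle

Does a supercooled liquid ever run out of saddles? Angelani et al.~\cite{angelani} and Broderix et al.~\cite{broderix} found that the order of the saddles sampled by LJ liquids extrapolates to zero near $T_{MCT}$, which suggested a geometric transition there. Fabricius and Stariolo~\cite{fs} tested this idea by damaging equilibrium configurations of 250 particles and comparing the IS reached with and without the damage. Down to $T=0.47$, the fraction of events with nonzero distance decreased exponentially with $T$. By extrapolation they concluded that neither this fraction nor the distance vanishes at $T_{MCT}\simeq0.435$, so that saddles survive below it.

Other work supports this conclusion. Doye and Wales~\cite{doye} and Doliwa and Heuer~\cite{doliwa} argued from simulations that the saddle order does not vanish at $T_{MCT}$. Berthier and Garrahan~\cite{bg} accounted for this with localized defects in facilitated lattice models. The extensivity of the order has been derived by assuming independent subsystems~\cite{shell}. The strongest evidence comes from samples equilibrated below $T_{MCT}$. Coslovich et al.~\cite{coslovich} found that localized unstable modes persist there while delocalized ones disappear. Nishikawa et al.~\cite{nishikawa} found a density of rearrangements during the quench that seems to stay positive at all $T>0$, and observed that slight perturbations typically change the IS.

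For particle models these conclusions are numerical or heuristic. The obstacle to a proof is that a quench is not local. A defect placed in the initial configuration may be removed by stresses that come from arbitrarily far away, so one cannot simply count defects.

Here we avoid this obstacle by using a property that no relaxation can remove: exchanging two identical particles before the quench exchanges them after it. We consider $N$ particles of finitely many species, at fixed density, in a periodic cube of side $L$. One species, $A$, has $N_A=\rho_AL^3$ members, with $\rho_A$ bounded away from zero. The coordinates $x=({\bf r}_1,\dots,{\bf r}_N)$ are not folded back into the box during the quench. The energy is
\[
U(x)=\sum_{i<l}V_{il}({\bf r}_i-{\bf r}_l)+\sum_i h({\bf r}_i).
\]
The $V_{il}$ are even and periodic, depend only on the two species, and obey
\begin{equation}
c_1r^{-12}-c_2g(r)\le V_{il}\le c_2[r^{-12}+g(r)],
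\label{pot}
\end{equation}
where $c_1,c_2>0$, $r$ is the minimum image distance and $g(r)=(1+r)^{-6}$. This covers soft spheres and the Kob-Andersen mixture~\cite{ka}, with or without a cutoff. The periodic field $h$ satisfies $|h|,|\nabla h|\le1$. It is zero in the usual model and will serve only to remove degeneracies. We fix $R$ with $\pi R^3\rho_A/6\ge3/2$ and require $L\ge3R$. For the system of Ref.~\onlinecite{fs} one can take $R=1.5$, and $L\simeq5.9$ is large enough.

Configurations are drawn with weight $e^{-(U+W)/T}$, where $0<T\le T_1$ and $T_1$ is arbitrary but fixed. Canonical equilibrium is $W=0$. More generally, divide the box into cubic cells of side between $1/2$ and $1$. We allow $W$ to contain one uniformly bounded term per cell, depending on the particles within a distance $R_W$ of the cell center. The results therefore also hold when locally crystalline environments are penalized in order to keep the sample amorphous. Below, $c$, $C$ and $\Gamma$ are positive constants that depend only on the fixed quantities just listed. They never depend on $N$, $T$, $h$ or the damage, and their values may change from line to line.

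A {\em quench} is any measurable map $\Phi$ with $U(\Phi(x))\le U(x)$ that commutes with permutations of identical particles and with the shift of any particle by a period. Steepest descent and conjugate gradients with a descending line search are examples. As in Ref.~\onlinecite{fs}, the {\em damage} $x\to x'$ consists of choosing $n_d$ particles at random and moving each by a length $\delta\le1$. The directions are independent and uniform. The squared distance between the two IS is
\begin{equation}
D^2=\min_{\bf v}\sum_i|\Phi_i(x)-\Phi_i(x')-{\bf v}|^2 .
\label{dist}
\end{equation}
The minimum discards rigid translations, and $f_0$ is the probability that $D=0$.

Is there a temperature below which a small damage always heals? There is none.

\statement{Theorem 1}{For every quench, $0<T\le T_1$, $1\le n_d\le N$ and $0<\delta\le1$,
\begin{align}
f_0&\le\exp\left[-e^{-\Gamma/T}(\delta+n_d\delta^2)\right],\label{f0}\\
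\langle D^2\rangle&\ge e^{-\Gamma/T}\,n_d\delta^2 .\label{d2}
\end{align}}

Thus both quantities extrapolated in Ref.~\onlinecite{fs}, $1-f_0$ and $\langle D^2\rangle/(1-f_0)$, are bounded away from zero uniformly in $N$. If a fixed fraction of the particles is damaged, by however small a fixed amount, the IS survives with a probability exponentially small in $N$.

The first step of the proof is to find many pairs of particles that can be exchanged independently. Let $b$ be a small length, to be fixed below, with $L/b$ an integer. Given a center ${\bf m}$, a unit vector ${\bf e}$ and a radius $20b\le s\le R/2+b$, define a {\em ring} as the set of pair positions $({\bf p}+{\bf u},{\bf p}-{\bf u})\in\mathbb R^6$ with
\begin{equation}
|{\bf p}-{\bf m}|<b,\quad |{\bf u}\cdot{\bf e}|<b,\quad
\bigl||{\bf u}\times{\bf e}|-s\bigr|<b .
\label{ring}
\end{equation}
Its {\em hull} is the union of the cubes of the grid $b\mathbb Z^6$ that meet it. Both sets are invariant under exchange of the two particles, and we call either of them a {\em tube}. The {\em track} of a tube is the region of space that its two particles can occupy. It lies within $5b$ of the circle with center ${\bf m}$, axis ${\bf e}$ and radius $s$. We let $({\bf m},{\bf e},s)$ run over a fixed net whose mesh is a small multiple of $b$. A given pair then lies, modulo periods, in at most $C$ tubes.

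\statement{Lemma 1}{Choose either rings or hulls. One can attach to $x$ a random frame, consisting of $k$ disjoint $AA$ pairs, a tube for each pair and the positions of all other particles, with these properties.

(a) Given the frame, the $k$ pairs are independent and uniformly distributed in their tubes.

(b) Wherever the pairs are in their tubes, each of their members $i$ has $r_{il}\ge b$ for all $l\ne i$, and $\sum_{l\ne i}g(r_{il})\le C$.

(c) There is a constant $E$ with $P(U>EN)\le e^{-N}$. With $\kappa=e^{-C/T}$ and $0\le z\le1$,
\begin{align}
\langle z^k\,|\,x\rangle&\le e^{-\kappa(1-z)N}\quad\text{if }U(x)\le EN,\label{gen1}\\
\langle z^k\rangle&\le e^{-\kappa(1-z)N/2}.\label{gen2}
\end{align}}

We begin with a standard superstability estimate~\cite{ruelle}. Since $g$ is summable, $\sum_{i<l}g(r_{il})$ is at most $C$ times the sum of the squared occupation numbers of the cells. Split each cell into subcells of side of order $\epsilon$. Two particles in one subcell have $r^{-12}\ge c\epsilon^{-12}$, so the Cauchy-Schwarz inequality gives
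\[
\sum_{i<l}g(r_{il})\le C\epsilon^{-3}N+C\epsilon^{9}\sum_{i<l}r_{il}^{-12}.
\]
For a small fixed $\epsilon$, this and (\ref{pot}) yield
\begin{equation}
\sum_{i<l}[r_{il}^{-12}+g(r_{il})]\le C(U+CN).
\label{stab}
\end{equation}
Now place the particles in small balls around $N$ sites of a cubic lattice that fills the box, in any of the $N!$ orders. These configurations have $U+W\le CN$ and volume at least $L^{3N}e^{-CN}$, which bounds the partition function from below. Hence $P(U>EN)\le e^{CN+(C-E)N/T}\le e^{-N}$ for a large constant $E$.

Next we show that every $x$ with $U(x)\le EN$ leaves room for many exchanges. Call particle $i$ {\em regular} if $\sum_{l\ne i}[r_{il}^{-12}+g(r_{il})]\le K$. By (\ref{stab}), we can choose the constant $K$ so that at most $N_A/6$ particles are not regular. A regular particle has no neighbor closer than $r_0=K^{-1/12}$, and at most $K(1+r)^6$ neighbors within a distance $r$. The regular $A$ particles with no regular $A$ partner within $R$ are centers of disjoint balls of diameter $R$, so there are at most $2N_A/3$ of them. Thus at least $N_A/6$ regular $A$ particles have such a partner.

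Consider the circles that have one such pair as a diameter. They are labeled by an angle of rotation about that diameter. Let $\eta\le r_0/10$. A third particle within $\eta$ of one of the circles is at least $r_0$ from both ends of the diameter, and therefore at least $r_0/2$ from the line through them. It comes within $\eta$ of the circle only for a set of angles of measure at most $C\eta/r_0$. Only a bounded number of particles are near the pair. For a small constant $\eta$, some circle therefore stays at distance at least $\eta$ from all of them.

Fix $b$ between $\eta/40$ and $\eta/20$, and approximate this circle by a point of the net. We obtain a tube that contains the pair and whose track is at least $b$ from every other particle. The values of $g$ at the distances of those particles from the center sum to at most a constant $K_1$. Put $R_1=3R+2R_W$. By greedy selection we get $cN$ such pairs and tubes with centers more than $2R_1$ apart. We call them the {\em selected} ones.

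The selection depends on $x$, so we cannot simply condition on it. Instead, for every $AA$ pair and every tube containing it, place a {\em tag} on this incidence with probability $1/2$, independently. Each admissible set of tags has probability $2^{-\nu(x)}$, where the number $\nu(x)$ of incidences is a sum of bounded pair terms of range $2R$. Call a tag {\em isolated} if no other tag has its center within $R_1$. Tracks lie within $R$ of their centers, so isolated tags involve disjoint pairs and their tracks are at least $R$ apart. Call an isolated tag {\em good} if the particles belonging to no isolated tag are at least $b$ from its track, and the values of $g$ at their distances from its center sum to at most $K_1$.

Let $k_0$ be the number of good tags, and suppose $U(x)\le EN$. Only $C$ incidences have centers within $R_1$ of a selected one. A selected incidence is therefore tagged and isolated with probability at least $p_0=2^{-C}$, and in that case it is good. These events depend on disjoint sets of incidences. So, given $x$, $k_0$ dominates a binomial variable with $cN$ trials and success probability $p_0$.

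Now drop the restriction on $U(x)$. Condition on the tags and on the positions of all particles outside the good tags. Moving the good pairs within their tubes does not change which tags are good. Their conditional density on the product of the tubes is thus proportional to
\[
e^{-(U+W)/T}\,2^{-\nu}\propto\prod_\beta e^{-H_\beta}.
\]
Each term $H_\beta$ involves one or two good pairs. A term of $W$ involves at most one, by the choice of $R_1$. The definition of a good tag, the separation of the isolated tags and the summability of $g$ give property (b) for all good pairs. After subtracting constants we therefore have $0\le H_\beta\le\lambda_\beta$, where the $\lambda_\beta$ of the terms involving any one pair sum to at most $C/T$.

We decouple the pairs with auxiliary variables of the Edwards-Sokal type~\cite{es}. Declare each term {\em closed} with probability $e^{H_\beta-\lambda_\beta}$, independently. In the joint weight a closed term contributes the constant $e^{-\lambda_\beta}$. The pairs of the frame are the good pairs all of whose terms are closed. Given the set of closed terms and the other positions, the weight does not depend on where these pairs are in their tubes. This proves (a).

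Given $x$ and the tags, each good pair enters the frame with probability at least $p_1=e^{-C/T}$. Finner's inequality~\cite{finner} states that $\langle\prod_aF_a\rangle\le\prod_a\langle F_a^2\rangle^{1/2}$ when the $F_a\ge0$ are functions of independent variables, each of which enters at most two of them. It bounds the conditional mean of $z^k$ by $z_1^{k_0}$, with $z_1=e^{-p_1(1-z)/2}$. Since $1-z_1\ge p_1(1-z)/4$, the binomial bound on $k_0$ gives (\ref{gen1}) with $\kappa=cp_0p_1/4\le1$. Constant prefactors can be absorbed into $e^{-C/T}$ because $T\le T_1$. Finally, the function $\ln[e^{-N}+(1-e^{-N})e^{-t}]$ is convex, vanishes at $t=0$ and is below $-N/2$ at $t=N$. It is at most $-t/2$ in between, which gives (\ref{gen2}) and proves Lemma 1.

We next ask how much a damaged pair reveals about the undamaged one. Call a function of the pair position {\em odd} if it changes sign under the exchange.

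\statement{Lemma 2}{Let $y$ be uniform in a hull, and let $y'$ result from damaging a specified member of the pair, or both. There is a constant $0<\gamma<1$ such that, for every bounded odd $F$, every bounded $G$ and $p=1,2$,
\begin{equation}
\langle|F(y)-G(y')|^p\rangle\ge\gamma\delta^p\langle|F(y)|^p\rangle .
\label{poinc}
\end{equation}}

It suffices to treat damage to the first particle, since a displacement of the second can be fixed and absorbed into $G$. Let $\Omega$ be the hull, and let ${\cal J}$ be the left side of (\ref{poinc}) times the volume of $\Omega$. The difference ${\bf w}$ of two independent displacements of length $\delta$ has density $(8\pi\delta^2|{\bf w}|)^{-1}$ on $|{\bf w}|\le2\delta$. Compare $F$ at two starting points through the value of $G$ at their common damaged point. The triangle inequality gives
\begin{equation}
\int dy\int_{|{\bf w}|\le\delta}\!\!d{\bf w}\,|F(y)-F(y+({\bf w},0))|^p\le C\delta^3{\cal J},
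\label{one}
\end{equation}
with both arguments of $F$ restricted to $\Omega$. Because $F$ is odd, the same bound holds for moves $(0,{\bf w})$.

Divide the grid cubes into small cubes of side $\ell$, with $c\delta\le\ell\le\delta/3$. The union $Z$ of two small cubes that share a face is a product of two three-dimensional boxes of diameter less than $\delta$. We can pass between any two points of $Z$ by moving first one particle and then the other. Hence (\ref{one}) gives
\[
\sum_Z\ell^{-6}\int_Z\int_Z|F(y)-F(\tilde y)|^p\,dy\,d\tilde y\le C{\cal J}.
\]
This controls both the deviation of $F$ from its average on each small cube and the differences between neighboring averages. The hull is a face-connected union of a bounded number of cubes of side $b$. The discrete Poincar\'e inequality on it therefore has constant $C\ell^{-p}$. As $F$ has zero mean, $\int_\Omega|F|^p\le C\delta^{-p}{\cal J}$, which is Lemma 2.

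We can now prove Theorem 1. Take a frame made of hulls, and choose the periodic images so that each pair $y_a$ lies in its hull. This choice does not affect $D$. Condition on the frame, on the set of damaged particles and on the displacements of the particles outside the $k$ pairs. The couples $(y_a,y'_a)$ are then independent. Let $J$ be the set of pairs whose first member is damaged.

Let ${\bf\Delta}_a$ be the vector joining the members of pair $a$ in $\Phi(x)$. It is nonzero because the energy is finite. Let $\sigma_a$ be the sign of its first nonzero component, and use primes for the same quantities in $\Phi(x')$. {\em Exchanging pair $a$ reverses $\sigma_a$ and leaves the other signs alone, however nonlocal the quench may be.} If $D=0$, then $\sigma_a=\sigma'_a$ for all $a$. With $\sigma_I=\prod_{a\in I}\sigma_a$, the latter event has probability
\begin{equation}
2^{-k}\sum_{I\subset\{1,\dots,k\}}\langle\sigma_I\sigma'_I\rangle .
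\label{fourier}
\end{equation}

Take $p=2$ and $G=\langle F|y'_a\rangle$ in Lemma 2. For $a\in J$, the map $F\mapsto\langle F|y'_a\rangle$ then has $L^2$ norm at most $1-\gamma\delta^2/2$ on odd functions. Its norm is at most one in all cases. Conditioning on all the $y'_a$ is the tensor product of these maps, and $\sigma_I$ is odd in each $y_a$ with $a\in I$. Hence
\[
|\langle\sigma_I\sigma_I'\rangle|\le(1-\gamma\delta^2/2)^{|I\cap J|},
\]
and (\ref{fourier}) is at most $(1-\gamma\delta^2/4)^{|J|}$.

Given the frame, $|J|$ is hypergeometric. Its generating function is at most the binomial one, $[1-(1-z)n_d/N]^k$~\cite{hoeffding}. So (\ref{gen2}) gives
\begin{equation}
\langle z^{|J|}\rangle\le e^{-\kappa(1-z)n_d/2}.
\label{genJ}
\end{equation}
It follows that $f_0\le e^{-\kappa\gamma n_d\delta^2/8}$. Next apply Lemma 2 with $p=1$ to one pair $a\in J$, holding the others fixed. It shows that $\sigma_a\ne\sigma'_a$ with probability at least $\gamma\delta/2$. By (\ref{genJ}) at $z=0$, $J$ is nonempty with probability at least $\kappa/4$, so $f_0\le e^{-\kappa\gamma\delta/8}$. The geometric mean of the two bounds gives (\ref{f0}).

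For the distance, let $\hat{\bf\Delta}_a$ be the point of the unit ball nearest to ${\bf\Delta}_a$. From (\ref{dist}),
\[
D^2\ge\tfrac12\sum_a|{\bf\Delta}_a-{\bf\Delta}'_a|^2\ge\tfrac12\sum_a|\hat{\bf\Delta}_a-\hat{\bf\Delta}'_a|^2 .
\]
Each pair belongs to $J$ with probability $n_d/N$. Applying Lemma 2 to each component, we get
\[
\langle D^2\rangle\ge\frac{\gamma n_d\delta^2}{2N}\Bigl\langle\sum_a|\hat{\bf\Delta}_a|^2\Bigr\rangle .
\]
Suppose that $U(x)\le EN$, which has probability above $1/2$. Letting $z\to1$ in (\ref{gen1}) gives $\langle k|x\rangle\ge\kappa N$. Applying (\ref{stab}) to $\Phi(x)$ shows that at most $Cr^{12}N$ pairs have $|{\bf\Delta}_a|<r$. The choice $r^{12}=\kappa/2C$ bounds the last average from below by $c\kappa^{7/6}N$. This proves (\ref{d2}) and completes Theorem 1.

A change of IS is only indirect evidence of saddles. Can one show that saddles are present, and of what order? For this we assume in addition that, away from $r=0$, the $V_{il}$ are $C^2$ and subanalytic, with $|\nabla V_{il}|\le c_2[r^{-13}+g(r)]$. This holds for the full periodic LJ potential and for a cutoff smoothed to class $C^2$ by a polynomial. We take $h$ to be a trigonometric polynomial, possibly zero.

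The {\em order} of a stationary point is its number of non-positive Hessian eigenvalues, leaving out the three translations when $h=0$. At a nondegenerate point this is the usual number of unstable directions. Let ${\cal N}(x)$ be the set of configurations obtained from $x$ by moving each particle by at most $\delta$ and raising $U/N$ by at most $\delta$. Let $n_s(x,\delta)$ be the largest order of a stationary point that steepest descent paths from ${\cal N}(x)$ approach arbitrarily closely, that is, of a stationary point in the closure of their union. The sets $\{n_s\ge j\}$ are Suslin sets and hence measurable.

\statement{Theorem 2}{For $0<T\le T_1$ and $0<\delta\le1$,
\begin{equation}
P\bigl(n_s(x,\delta)<\alpha N\bigr)\le e^{-\alpha N},\qquad\alpha=\delta\,e^{-\Gamma/T}.
\label{main}
\end{equation}
Moreover, for almost every $h$ of degree at most $N$ in each variable, all stationary points are nondegenerate. For such $h$, however weak, the order counts strictly negative eigenvalues.}

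The proof has a topological part and a combinatorial part. The first turns $j$ independent exchanges into a saddle of order at least $j$.

\statement{Lemma 3}{Let $X(\theta_1,\dots,\theta_j)$ be a continuous family of configurations with finite energy and fixed center of mass. Suppose that $\theta_a\to\theta_a+\pi$ exchanges the $a$th of $j$ disjoint pairs of identical particles. Then the closure of the union of the steepest descent paths from this torus contains a stationary point of order at least $j$.}

Let $\varphi_t$ be the steepest descent flow, restricted to the given center of mass if $h=0$. Sublevel sets of $U$ are compact in the periodic box. By the \L ojasiewicz inequality for subanalytic functions~\cite{kurdyka}, the gradient paths in such a set have uniformly bounded length. The paths from the torus therefore stay in a compact set, even in unfolded coordinates. Their limit set
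\[
\Lambda=\bigcap_{t_0>0}\overline{\{\varphi_t(X(\theta)):t\ge t_0,\ \theta\in\mathbb R^j\}}
\]
is compact and invariant in both time directions. The length bound also shows that each point of $\Lambda$ converges, backward in time, to a stationary point in $\Lambda$.

Suppose that all stationary points in $\Lambda$ have order below $j$. The center-unstable manifold theorem~\cite{shub} gives each of them a neighborhood and a $C^1$ disk whose dimension is its order. The disk contains every point whose backward path stays in that neighborhood. Finitely many of the neighborhoods cover the stationary points in $\Lambda$. So $\Lambda$ is covered by the images of finitely many disks under $\varphi_1,\varphi_2,\dots$, all of dimension at most $j-1$.

Let ${\bf d}_a(x)\ne0$ be the vector joining the members of pair $a$ in $x$. Over each of these countably many images, the tuples $(x,{\bf e}_1,\dots,{\bf e}_j)$ with unit vectors ${\bf e}_a\perp{\bf d}_a(x)$ form a manifold of dimension at most $2j-1$. Its projection to $(S^2)^j$ has measure zero. We can therefore fix the ${\bf e}_a$ so that the $j$ functions ${\bf e}_a\cdot{\bf d}_a$ have no common zero on $\Lambda$. By compactness, for large $t$ the functions
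\[
\psi_a(\theta)={\bf e}_a\cdot{\bf d}_a(\varphi_t(X(\theta)))
\]
have no common zero either.

However, $\psi_a$ changes sign under $\theta_a\to\theta_a+\pi$ and is unchanged by the other half turns. Continuous functions with this symmetry always have a common zero, by the Borsuk-Ulam theorem for a product of circles~\cite{ramos}. Indeed, they form a section of a rank $j$ bundle over $(\mathbb R/\pi\mathbb Z)^j$. The section $(\sin\theta_a)_a$ has exactly one zero, which is transverse, so the Euler number modulo 2 is nonzero. This contradiction proves Lemma 3.

A full exchange moves particles by a distance of order one, while Theorem 2 allows only $\delta$. The combinatorial part shows that the small neighborhoods of any sufficiently large set together cover a whole torus.

\statement{Lemma 4}{Let $S\subset\{1,\dots,M\}^k$ satisfy
\begin{equation}
|S|>\sum_{i<j}\binom ki(M-1)^{k-i}.
\label{sauer}
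\end{equation}
Then one can fix at most $k-j$ coordinates so that every point with these fixed values differs from some point of $S$ by at most one in each coordinate.}

Every function on $\{1,\dots,M\}^k$ has a unique expansion $F=\sum_IF_I$, where $F_I$ depends only on the coordinates in $I$ and has zero mean in each of them. The $F_I$ range over a space of dimension $(M-1)^{|I|}$. Requiring $F_I=0$ for all $|I|>k-j$ imposes as many linear conditions as the right side of (\ref{sauer}). Some nonzero $F$ supported in $S$ therefore satisfies them all.

Choose a maximal $I$ with $F_I\ne0$, and let $\partial_I$ be the product of the forward differences in the directions of $I$. This operator kills $F_{I'}$ unless $I'\supset I$, so $\partial_IF=\partial_IF_I$. The result is nonzero, because a difference is injective on functions of zero mean, and it depends only on the coordinates in $I$. Fix these at values $q^*$ where it does not vanish. For every choice of the remaining coordinates, $F$ must then be nonzero at one of the corners $q^*+\{0,1\}^I$. That corner lies in $S$, which proves Lemma 4.

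To obtain Theorem 2, take a frame made of rings. For a uniform point of (\ref{ring}), the azimuth $\theta$ of ${\bf u}$ about ${\bf e}$ and the height ${\bf u}\cdot{\bf e}$ are uniform. They are independent of each other and of ${\bf p}$ and $|{\bf u}\times{\bf e}|$. We may generate the height as $b\,\tau(\theta+\phi)$, where $\phi$ is an independent uniform angle and $\tau$ is the triangular wave with period $2\pi$ and range $[-1,1]$. Since $\tau(\theta+\pi)=-\tau(\theta)$, a half turn sends ${\bf u}$ to $-{\bf u}$.

Condition on ${\bf p}$, $|{\bf u}\times{\bf e}|$ and $\phi$ for every pair. The configuration is now $X(\theta_1,\dots,\theta_k)$, with independent uniform angles and with the symmetry required in Lemma 3. By Lemma 1(b) and the gradient bound, the particle positions and $U$ are Lipschitz in each angle with constant $C$. We can thus choose an integer $2\le M\le C/\delta$ such that changing every angle by at most $2\pi/M$ keeps the configuration in ${\cal N}(X(\theta))$. Write $\theta_a=\theta^0_a+2\pi q_a/M$, with $0\le\theta_a^0<2\pi/M$, and condition also on the $\theta^0_a$. Then $q$ is uniform on $\{1,\dots,M\}^k$.

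Let $S$ be the set of $q$ for which $n_s<j$, and suppose that (\ref{sauer}) holds. By Lemma 4, the neighborhoods ${\cal N}$ of the configurations in $S$ cover a torus on which at least $j$ angles vary freely. By Lemma 3, descent from that torus approaches a stationary point of order at least $j$ arbitrarily closely. There are only finitely many neighborhoods, so descent from one of them does so too. This contradicts the definition of $S$.

Hence (\ref{sauer}) fails for every $j$. Dividing by $M^k$, we see that $n_s$ stochastically dominates a binomial variable with $k$ trials and success probability $1/M$. With (\ref{gen2}),
\[
\langle z^{n_s}\rangle\le\langle[1-(1-z)/M]^k\rangle\le e^{-\kappa(1-z)N/(2M)}.
\]
Markov's inequality at $z=1/e$ gives $P(n_s<\alpha N)\le e^{-\alpha N}$ for all $\alpha\le\kappa/(7M)$, which is (\ref{main}).

It remains to remove the degeneracies. For a configuration without coincident particles, consider the trigonometric polynomial in ${\bf r}$
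\[
\sin\frac{2\pi({\bf r}-{\bf r}_i)_\mu}{L}\prod_{l\ne i}\sum_{\mu'=1}^3\Bigl[1-\cos\frac{2\pi({\bf r}-{\bf r}_l)_{\mu'}}{L}\Bigr].
\]
Its gradient vanishes at every ${\bf r}_l$ with $l\ne i$, and at ${\bf r}_i$ it is a nonzero vector along the axis $\mu$. By varying $h$ we can therefore change all $3N$ force components independently. The solutions $(x,h)$ of $\nabla U=0$ thus form a $C^1$ manifold with the dimension of the space of fields. The degenerate stationary points are exactly the critical points of its projection onto $h$. By Sard's theorem they occur only for a null set of fields. This completes Theorem 2.

It is instructive to compare with mean field theory. Auffinger et al.~\cite{abc} proved that in the pure spherical $p$-spin model, with probability tending to one, all stationary points whose energy per spin lies a fixed amount below the threshold have bounded order. The present systems have no such range of energies. Start from a ground state, of energy $U_0$, and turn $j$ of its selected pairs in their rings. Each costs at most $C$. Lemma 3 then shows that {\em for every $j\le cN$ there is a stationary point of order at least $j$ with energy at most $U_0+Cj$.} This concerns the existence of saddles, and does not say whether they outnumber the minima at a given energy.

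Several of the tools have precedents. The use of (\ref{fourier}) combines the tensorization of maximal correlation~\cite{wits} with the noise sensitivity of fundamental domains, known from the study of periodic foams~\cite{foams}. Lemma 3 is a dynamical form of the index estimates of min-max theory~\cite{lazer}. The topology of configuration spaces has been related to critical points of particle systems by Baryshnikov et al.\ and by Gromov~\cite{bbk}. Lemma 4 uses the dimension count of Frankl and Pach~\cite{fp}, and for $j=1$ its threshold is the one found by Bollob\'as et al.~\cite{bklo} for cycles in the discrete torus. Groisman~\cite{groisman} recently showed that a uniformly sampled state of a ring of coupled oscillators lies close to many basin boundaries.

The results have definite limits. The constant $\Gamma$ produced by the proof is far too large for a comparison with simulations. The particles are labeled, as in Ref.~\onlinecite{fs}, so two IS related by a permutation count as different, and no bound on the configurational entropy follows. At $h=0$ the order includes any accidental zero modes. Theorem 2 concerns saddles within reach of steepest descent, which need not be those found by minimizing $|\nabla U|^2$. We do not determine whether the events are diffusive or whether the unstable modes are localized, so there is no conflict with the localization transition of Ref.~\onlinecite{coslovich}.

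In summary, the persistence of nonzero distances between IS, extrapolated to $T_{MCT}$ for 250 particles in Ref.~\onlinecite{fs}, holds for that system and all larger ones at every positive temperature, with Arrhenius lower bounds. In the thermodynamic limit an arbitrarily small fixed damage per particle changes the IS with probability tending to one. A typical configuration also lies within an arbitrarily small fixed displacement per particle of descent paths that approach a stationary point of extensive order. Neither property is lost at $T_{MCT}$ or at any lower positive temperature.

\end{document}
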